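\documentclass[12pt,reqno]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumitem,parskip,hyperref}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}[subsection]
\newtheorem*{theorem*}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem*{definition}{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{subsection}

\newcommand{\R}{\mathbb{R}}
\newcommand{\g}{\mathfrak{g}}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Int}{Int}
\DeclareMathOperator{\diag}{diag}

\title[Topology of $k$-Nonnegative Matrices and of Monoids]{Topology of $k$-Nonnegative Matrices and of Monoids in Lie Groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
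\begin{abstract}
The invertible $n\times n$ matrices whose minors of order at most $k$ are nonnegative form a monoid.
We prove that every path-connected submonoid of a Lie group is weakly homotopy equivalent to a compact Lie group.
This extends the theorems of Yamabe and of Cartan, Iwasawa and Malcev from groups to monoids, with no assumption on generators or on the ambient group.
For $1\le k<n$, we show that the monoid of invertible $k$-nonnegative matrices is homeomorphic to the product of $O(n-k)$ with a closed half-space.
In particular it has exactly two components, which answers a question of Chepuri, Kulkarni, Suk and Tang.
We also identify the double Bruhat cells of its interior, up to a Euclidean factor, with those of $GL_{n-k}(\R)$.
\end{abstract}
\maketitle

\section{Introduction}

A real matrix is called \emph{$k$-nonnegative} when none of its minors of order at most $k$ is negative, and \emph{$k$-positive} when all of them are positive.
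For $n\times n$ matrices, these conditions interpolate between the entrywise positivity of Perron--Frobenius theory ($k=1$) and total positivity ($k=n$).
The invertible $k$-nonnegative matrices form a monoid $G_k(n)$, and the upper unitriangular ones form a submonoid $U_k(n)$.

The topology of the case $k=n$ is well understood.
Factorizations into one-parameter semigroups divide the monoid into cells \cite{lusztig,fomin-zel}, and in the unitriangular case these give a regular CW-complex \cite{hersh}.
Related spaces are treated in \cite{gkl-ball,gkl-regular,guichard-wienhard,he-xie}.
Chepuri, Kulkarni, Suk and Tang \cite{ckst} began the corresponding study for $k<n$, where one-parameter semigroups no longer suffice.
They found generators and cells for $G_{n-1}(n)$ and $U_{n-2}(n)$, and deduced that $G_{n-1}(n)$ has two components.
They left open the number of components for general $k$, asked for the topological structure of their spaces, and suggested that their CW-complex extends to every $U_k(n)$.

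These questions are instances of a general one: which spaces can carry a monoid inside a Lie group?
For subgroups the answer is classical.
A path-connected subgroup is a Lie group by Yamabe's theorem \cite{yamabe}, and it retracts onto a compact subgroup by the Cartan--Iwasawa--Malcev theorem.
For monoids, the results known to us depend on one-parameter generators.
Neeb \cite{neeb} studied the fundamental group of a \emph{Lie semigroup}, that is, a closed semigroup generated by one-parameter semigroups.
In the work closest to ours, San Martin and Santana \cite{sanmartin-santana} proved that a Lie semigroup with nonempty interior in a semisimple group retracts onto a coset of a compact subgroup.
Their method also covers connected semigroups which contain a suitably large Lie semigroup.

Our main result (Theorem~\ref{thm:main}) says that none of these hypotheses is needed.
\begin{theorem*}
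Every path-connected submonoid $S$ of a Lie group contains a coset $Kz$ of a compact connected subgroup $K$ such that the inclusion $Kz\subset S$ is a weak homotopy equivalence.
\end{theorem*}
The monoid need not be closed, have interior points, or contain a nontrivial one-parameter semigroup, and the Lie group is arbitrary.
The first half of the proof shows that $S$ has interior points in the smallest analytic subgroup containing it.
The second half finds an element $h$ such that the translates $h^{-m}Th^{-m}$ of this interior $T$ exhaust the product of a Lie group with a Euclidean space.

For $k$-nonnegative matrices, the powers of $h$ can be replaced by a flow of the kind used by Galashin, Karp and Lam \cite{gkl-ball}, and we obtain homeomorphisms.
We prove that $G_k(n)$ is the product of $O(n-k)$ with a closed half-space, and that the link of the identity in $U_k(n)$ is a closed ball for $k\ge2$.
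We then show that the Bruhat decompositions of the interiors of $G_k(n)$ and $U_k(n)$ reproduce those of all real invertible and unitriangular matrices of size $n-k$.
Finally, for $3\le k\le n-3$, we show that the two natural partitions of $U_k(n)$ by minors are not CW-complexes.

Section~\ref{sec:prelim} collects background and three elementary lemmas.
Section~\ref{sec:monoids} proves the main theorem.
Section~\ref{sec:matrices} treats $k$-nonnegative matrices and their Bruhat cells, and can be read directly after Section~\ref{sec:prelim}.

\section{Preliminaries}\label{sec:prelim}
\subsection{Background}

We write $X_{I,J}$ for the submatrix of $X$ with rows $I$ and columns $J$, and $|X_{I,J}|$ for its determinant.
The minor is \emph{column-solid} if $J$ is an interval, and \emph{solid} if $I$ is an interval as well.
We write $I\le J$ for the termwise order on sets of equal size.
On an upper triangular matrix, $|X_{I,J}|$ vanishes unless $I\le J$.
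We allow $k=0$, so that $G_0(n)=GL_n(\R)$ and $U_0(n)$ is the whole upper unitriangular group.
The interiors of $G_k(n)$ and $U_k(n)$ in these two groups are denoted by $G_k^\circ(n)$ and $U_k^\circ(n)$.

We need three facts about minors.
Parts (a) and (c) below are Fekete's criterion and the Hadamard--Fischer inequality (see \cite{fallat-johnson}), and part (b) is Theorem 2.2.1 of \cite{ckst}.

\begin{theorem}\label{thm:minors}\hfill
\begin{enumerate}[label=(\alph*)]
\item A matrix whose solid minors of order at most $k$ are positive is $k$-positive.
\item An invertible matrix whose column-solid minors of order at most $k$ are nonnegative is $k$-nonnegative.
\item A totally nonnegative $m\times m$ matrix $M$ satisfies $|M|\le m_{11}|M_{[2,m],[2,m]}|$.
\end{enumerate}
\end{theorem}

Let $B^+$ and $B^-$ be the groups of invertible upper and lower triangular matrices.
Let $r_{ij}(X)$ be the rank of the submatrix formed by the first $i$ rows and the last $j$ columns of $X$.
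Two invertible matrices lie in the same \emph{Bruhat cell} $B_w^-=B^-wB^-$ exactly when all their $r_{ij}$ agree.
They lie in the same \emph{double Bruhat cell} $B^+uB^+\cap B^-vB^-$ exactly when this holds for their transposes too.

All Lie groups are real and finite-dimensional.
A \emph{submonoid} is a subset which contains $1$ and is closed under multiplication.
An \emph{analytic subgroup} is a connected immersed Lie subgroup, taken with its Lie group topology.
We use the following standard facts (see \cite{hilgert-neeb}).

\begin{theorem}\label{thm:lie}\hfill
\begin{enumerate}[label=(\alph*)]
\item If $H$ is an analytic subgroup of $G$, then a continuous map from a locally connected space to $G$ with values in $H$ is continuous as a map to $H$.
\item \textup{(Cartan--Iwasawa--Malcev)} A connected Lie group deformation retracts onto a compact connected subgroup.
\end{enumerate}
\end{theorem}

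\subsection{Flows and Translates}

Our first lemma is a form of the contractive flow argument of \cite{gkl-ball}.
A \emph{cross-section} of a flow $(\Phi_t)_{t\in\R}$ on a space $\Omega$ is a subset $\Omega_1$ such that $(x,t)\mapsto\Phi_t(x)$ is a homeomorphism $\Omega_1\times\R\to\Omega$.

\begin{lemma}\label{lem:flow}
Let $\Phi$ be a flow on $\Omega$ with cross-section $\Omega_1$, and let $F\subset\Omega$ be closed with interior $F^\circ$.
Suppose that $\Phi_t(F)\subset F^\circ$ for $t>0$, and that every orbit meets both $F$ and its complement.
Then $F^\circ=\bigcup_{t>0}\Phi_t(F)$, and there is a homeomorphism $\Omega_1\times[0,\infty)\to F$ which takes $\Omega_1\times(0,\infty)$ onto $F^\circ$.
\end{lemma}
\begin{proof}
For $x\in\Omega_1$, the set of $t$ with $\Phi_t(x)\in F$ is a ray $[\theta(x),\infty)$, and $\Phi_t(x)\in F^\circ$ exactly when $t>\theta(x)$.
Thus $\{\theta\le t\}$ is closed and $\{\theta<t\}$ is open, so $\theta$ is continuous.
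The required map is $(x,s)\mapsto\Phi_{\theta(x)+s}(x)$.
\end{proof}

A general monoid carries no such flow, and we use the powers of one element in its place.

\begin{definition}
Let $T$ be an open subsemigroup of a Lie group and let $h\in T$.
We put $T_m=h^{-m}Th^{-m}$ and $\Omega(T,h)=\bigcup_{m\ge0}T_m$.
\end{definition}

This is an increasing union of open sets, and it contains $1$.

\begin{lemma}\label{lem:telescope}
Let $S$ be a path-connected submonoid of a Lie group, let $T$ be its interior, and let $h\in T$.
Then the inclusions $T\subset S$ and $T_m\subset\Omega(T,h)$ are weak homotopy equivalences.
In particular, $T$ is connected.
\end{lemma}
\begin{proof}
Translates of open sets are open, so $ST\cup TS\subset T$.
Let $\gamma$ be a path in $S$ from $1$ to $h$.
The homotopy $x\mapsto\gamma(t)x\gamma(t)$ preserves both $S$ and $T$, and it ends at the map $x\mapsto hxh$, which takes $S$ into $T$.
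Hence $T\subset S$ is a homotopy equivalence.
Under the identifications $T_m\cong T$, the inclusion $T_m\subset T_{m+1}$ becomes $x\mapsto hxh$, so it is also a homotopy equivalence.
Every compact subset of $\Omega(T,h)$ lies in some $T_m$, and the lemma follows.
\end{proof}

We next attach three subgroups to an element $h$ of a Lie group $G$.
Write the Lie algebra as $\g=\bigoplus_{r>0}\g_r$, where $\g_r$ is the largest $\Ad h$-invariant subspace on which all complex eigenvalues have modulus $r$.
Then $[\g_r,\g_{r'}]\subset\g_{rr'}$.
Put
\[ \g^-=\bigoplus_{r<1}\g_r,\qquad \g^0=\g_1,\qquad \g^+=\bigoplus_{r>1}\g_r, \]
and let $N^-$, $L$, $N^+$ be the corresponding analytic subgroups.
All three are normalized by $h$ and by $L$, so $P^-=N^-L$ and $P^+=LN^+$ are analytic subgroups too.

\begin{lemma}\label{lem:big-cell}
With this notation, the following hold.
\begin{enumerate}[label=(\alph*)]
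\item The groups $N^\pm$ are diffeomorphic to vector spaces, and multiplication $N^-\times L\times N^+\to G$ is a diffeomorphism onto an open set.
\item If $h^2\in N^-hLN^+$, then $h\in L$.
\item If $h$ lies in an open subsemigroup $T$, then $\Omega(T,h)$ is invariant under $N^-$ on the left, under $N^+$ on the right, and under the identity component of the centralizer of $h$ on both sides.
\end{enumerate}
\end{lemma}
\begin{proof}
The algebras $\g^\pm$ are nilpotent, so $\exp:\g^\pm\to N^\pm$ is a covering map.
For $\xi\in\g^\pm$, the operator $\ad\xi$ is nilpotent, and it determines $\xi$ because the center of $\g$ lies in $\g^0$ when $h$ is in the identity component of $G$.\footnote{We only apply this lemma to connected $G$, and we take $G$ connected in its statement.}
Hence $\xi\mapsto\Ad(\exp\xi)$ is injective on $\g^\pm$.
It follows that $\exp$ is a diffeomorphism onto $N^\pm$ and that $\Ad$ is injective on $N^\pm$.

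With respect to the decomposition $\bigoplus\g_r$, the groups $\Ad N^-$ and $\Ad N^+$ are block unitriangular of opposite kinds, while $\Ad L$ and $\Ad h$ are block diagonal.
Block LDU factorizations are unique.
So a product $n^-xn^+$, with $n^\pm\in N^\pm$ and $\Ad x$ block diagonal, determines its three factors.
This proves (b) and the injectivity in (a).
The map in (a) is a local diffeomorphism at each $(1,l,1)$ because $\g=\g^-\oplus\g^0\oplus\Ad(l)\g^+$, and hence everywhere by translation.

For (c), choose a neighborhood $V$ of $1$ with $hV\cup Vh\subset T$.
If $h^mxh^m\in T$ and $h^mgh^{-m}\in V$, then
\[ h^{m+1}gxh^{m+1}=h(h^mgh^{-m})\cdot h^mxh^m\cdot h\in T. \]
For large $m$, this applies to any $g\in N^-$ and to any $g\in V$ which commutes with $h$.
The argument on the right is symmetric.
\end{proof}

\section{Monoids in Lie Groups}\label{sec:monoids}

By Lemmas~\ref{lem:telescope} and~\ref{lem:big-cell}, the main theorem reduces to two tasks.
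We must show that a monoid has interior points, and we must choose one of them, $h$, so that $\Omega(T,h)=N^-LN^+$.

\subsection{Interior Points}

For a monoid connected by smooth paths, interior points come from the inverse function theorem.
For continuous paths we use dimension theory.
The idea is that a cycle of the largest possible dimension in $S$ has no room to move, so its support is locally invariant under the increments of every path in $S$.
For $G=\R^n$, the result follows from \cite{bjj}.

Let $H_c^q$ denote rational \v Cech cohomology with compact supports, applied to locally compact subsets of $G$.
We use its standard properties \cite{bredon}.
It vanishes for $q>\dim G$.
For a compact pair $(C,A)$, the group $H_c^q(C\setminus A)$ is the relative \v Cech group $\check H^q(C,A)$, which is homotopy invariant.
There is a long exact sequence for a closed subset and a Mayer--Vietoris sequence for two open subsets.
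Finally, $H_c^q$ commutes with directed unions of open subsets.

\begin{theorem}\label{thm:interior}
Let $S$ be a path-connected submonoid of a connected Lie group $G$.
If no proper analytic subgroup of $G$ contains $S$, then $S$ has nonempty interior.
\end{theorem}
\begin{proof}
\emph{Step 1: a support.}
Let $d$ be the largest integer such that $H_c^d(C\cap O)\ne0$ for some compact $C\subset S$ and some open $O\subset G$.
We have $0\le d\le\dim G$.
Fix such $C$ and $O$.
For an open set $W\subset O$, let $\mathcal I(W)$ be the image of the extension map $H_c^d(C\cap W)\to H_c^d(C\cap O)$, and define
\[ Z=\{y\in O:\ \mathcal I(W)\neq0\text{ for every open $W$ with }y\in W\subset O\}. \]
This set is closed in $O$ and contained in $C$.

Since $H_c^{d+1}(C\cap W\cap W')=0$, the Mayer--Vietoris sequence gives $\mathcal I(W\cup W')=\mathcal I(W)+\mathcal I(W')$.
So for every open cover $\{W_\alpha\}$ of $O$, the spaces $\mathcal I(W_\alpha)$ span $H_c^d(C\cap O)$.
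Therefore $Z$ is nonempty.
Fix $y_0\in Z$.

\emph{Step 2: the support cannot move.}
Let $\gamma:[0,1]\to S$ be any path, and put $\delta(t)=\gamma(t)\gamma(0)^{-1}$.
We claim that if $y\delta(t)^{-1}\in O$ for all $t$, then
\begin{equation}\label{eq:rigid}
y\in Z\iff y\delta(1)^{-1}\in Z.
\end{equation}
Let $W$ be an open neighborhood of $y$ so small that $W_t=W\delta(t)^{-1}$ lies in $O$ for all $t$.
The set $D=C\delta([0,1])$ is a translate of the compact subset $C\gamma([0,1])$ of $S$, so $H_c^{d+1}$ vanishes on its open subsets.
The maps $x\mapsto x\delta(t)$ are homotopic maps of pairs $(C,C\setminus O)\to(D,D\setminus W)$.
They therefore induce one and the same map $H_c^d(D\cap W)\to H_c^d(C\cap O)$.
For each $t$, this map factors as
\[ H_c^d(D\cap W)\longrightarrow H_c^d(C\delta(t)\cap W)\cong H_c^d(C\cap W_t)\longrightarrow H_c^d(C\cap O). \]
The first arrow is restriction to a closed subset.
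It is onto, because the next term of the long exact sequence is $H_c^{d+1}$ of an open subset of $D$.
Hence $\mathcal I(W_t)$ is independent of $t$.
Since $W$ can be arbitrarily small, \eqref{eq:rigid} follows.

\emph{Step 3: the local symmetries of the support.}
We now adapt the usual proof of the closed subgroup theorem.
Call a sequence $g_j\to1$ in $G$ \emph{admissible} if $y_0$ has an open neighborhood $V\subset O$ such that, for all large $j$ and all $y\in V$,
\[ y\in Z\iff yg_j\in Z. \]
Subsequences, termwise products and termwise inverses of admissible sequences are admissible.
Let $\mathfrak h$ be the set of $\xi\in\g$ such that $(\exp t_j\xi)$ is admissible whenever $t_j\to0$.
We claim:
\begin{equation}\label{eq:limit}
\text{if $(g_j)$ is admissible and $m_j\log g_j\to\xi$ for some integers $m_j$, then $\xi\in\mathfrak h$.}
\end{equation}
Let $V$ be as in the definition, and fix a norm on $\g$.
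Choose a neighborhood $V'$ of $y_0$ and $\varepsilon>0$ such that $V'\exp\eta\subset V$ whenever $\|\eta\|<\varepsilon$.
Let $y\in V'\cap Z$ and $\|t\xi\|<\varepsilon$, and put $p_j=\lfloor tm_j\rfloor$.
Then $p_j\log g_j\to t\xi$.
For large $j$, the points $yg_j^i$ with $|i|\le|p_j|$ all lie in $V$, and hence, one step at a time, in $Z$.
As $Z$ is closed in $O$, we get $y\exp t\xi\in Z$.
For $y$ near $y_0$ and $t$ small, replacing $(y,t)$ by $(y\exp t\xi,-t)$ gives the converse implication.
This proves \eqref{eq:limit}.

The set $\mathfrak h$ is closed under scalars.
For $\xi,\eta\in\mathfrak h$, apply \eqref{eq:limit} to the product of $\exp(\xi/j)$ and $\exp(\eta/j)$ with $m_j=j$, and to their commutator with $m_j=j^2$.
This shows that $\mathfrak h$ is a subalgebra.
Let $H$ be its analytic subgroup, let $\xi_1,\dots,\xi_r$ be a basis of $\mathfrak h$, and let $\mathfrak m$ be a complementary subspace.
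Any sequence $g_j\to1$ can be written, for large $j$, as
\begin{equation}\label{eq:coords}
g_j=\exp(t_{1j}\xi_1)\cdots\exp(t_{rj}\xi_r)\exp\eta_j,\qquad t_{ij}\to0,\quad \eta_j\in\mathfrak m,\quad\eta_j\to0.
\end{equation}
If $(g_j)$ is admissible, so is $(\exp\eta_j)$.
If infinitely many $\eta_j$ were nonzero, then \eqref{eq:limit}, applied along a subsequence with $m_j=\lceil1/\|\eta_j\|\rceil$, would give a unit vector in $\mathfrak h\cap\mathfrak m$.
So every admissible sequence eventually lies in $H$.

\emph{Step 4: conclusion.}
Let $\gamma$ be a path in $S$ and let $t_j\to t_0$.
By \eqref{eq:rigid}, applied to the part of $\gamma$ from $t_0$ to $t_j$, the sequence $\gamma(t_0)\gamma(t_j)^{-1}$ is admissible.
So the coset $H\gamma(t)$ is locally constant in $t$, and therefore constant.
Since $S$ is path-connected and contains $1$, we get $S\subset H$.
By hypothesis, this forces $\mathfrak h=\g$.
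Now \eqref{eq:coords} shows that every sequence $g_j\to1$ is admissible, so that $y_0g_j\in Z$ for large $j$.
Thus $y_0$ is an interior point of $Z\subset S$.
\end{proof}

When $S$ is a group, Theorem~\ref{thm:interior} gives $S=G$, which is Yamabe's theorem.

\subsection{The Semisimple Case}

Let $\mathfrak s$ be a real semisimple Lie algebra and let $\Int(\mathfrak s)$ be its connected adjoint group.
An element $\xi\in\mathfrak s$ is \emph{hyperbolic} if $\ad\xi$ is diagonalizable over $\R$.
We write $Z(\xi)$ for its stabilizer in $\Int(\mathfrak s)$.
The next proposition is close to the theory of flag types of San Martin and Tonelli \cite{sanmartin-tonelli}, to whom the idea of attaching a subgroup of the Weyl group to a semigroup is due.
We give a direct proof, using only the structure theory in Chapters VI and VII of \cite{knapp}.

\begin{proposition}\label{prop:semisimple}
Let $T$ be a nonempty open subsemigroup of $\Int(\mathfrak s)$.
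There is a hyperbolic $\xi$ such that $h=\exp\xi$ lies in $T$ and $T\subset N^-Z(\xi)N^+$, where $N^\pm$ are the subgroups attached to $h$.
\end{proposition}
\begin{proof}
We will twice use the following observation.
Suppose $\mu\exp\eta\in T$, where $\mu$ lies in a compact subgroup fixing $\eta$.
Then $\exp(c\eta)\in T$ for some $c>0$.
Indeed, elements of finite order are dense in a compact Lie group, so we may move $\mu$ to such an element and take a power.

Regular elements are dense, so $T$ meets a Cartan subgroup.
A Cartan subgroup has finitely many components, so by taking a power we see that $T$ meets its identity component.
This component is the product of a compact torus and a vector group of exponentials of hyperbolic elements.
By the observation, $\exp\xi\in T$ for some hyperbolic $\xi$, possibly zero.
Among all such $\xi$, choose one for which $\dim\ker\ad\xi$ is largest.
Put $h=\exp\xi$ and $\Omega=\Omega(T,h)$.
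Here $L$ has Lie algebra $\ker\ad\xi$ and centralizes $h$, so Lemma~\ref{lem:big-cell}(c) gives $P^-\Omega P^+=\Omega$.

Choose an Iwasawa decomposition $K_0AN_0$, with $A=\exp\mathfrak a$, such that $\xi$ lies in the closed positive chamber of $\mathfrak a$.
Let $M$ and $M^*$ be the centralizer and the normalizer of $\mathfrak a$ in $K_0$, so that $W=M^*/M$ is the Weyl group.
The group $AN_0$ lies in $P^+$, and the opposite of $N_0$ lies in $P^-$.
The Bruhat decomposition therefore gives
\[ \Omega=P^-\Gamma P^+,\qquad\text{where }\Gamma=\Omega\cap M^*. \]
It remains to show that $\Gamma$ fixes $\xi$.

If $u,v\in\Gamma$, then for large $m$ the semigroup $T$ contains
\[ (h^muh^m)(h^mvh^m)=h^m\cdot(uh^{2m}u^{-1})\,uv\cdot h^m. \]
Since $uh^{2m}u^{-1}\in A\subset L$, it follows that $uv\in\Gamma$.
Hence the image $W'$ of $\Gamma$ in the finite group $W$ is a subgroup.
If a restricted root $\alpha$ vanishes on $\xi$, its reflection has a representative in $L\subset\Omega$, and so lies in $W'$.

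List the elements of $W'$ as $w_1=1,w_2,\dots,w_r$ and put $w_{r+1}=1$.
Choose $u_i\in\Gamma$ representing $w_i^{-1}w_{i+1}$.
For large $m$, the semigroup $T$ contains
\[ (h^mu_1h^m)\cdots(h^mu_rh^m)=\exp(2m\eta)\,u_1\cdots u_r,\qquad\text{where }\eta=\sum_{w\in W'}w\xi, \]
and $u_1\cdots u_r\in M$.
By the observation, $\exp(c\eta)\in T$ for some $c>0$.
The element $\eta\in\mathfrak a$ is fixed by $W'$, so every root vanishing on $\xi$ vanishes on $\eta$.
By the choice of $\xi$, no other root does.
The stabilizer in $W$ of a point of $\mathfrak a$ is generated by the reflections fixing that point.
Thus $\xi$ and $\eta$ have the same stabilizer, and $W'$ fixes $\xi$.
\end{proof}

\subsection{The General Case}

In a general Lie group, $L$ need not centralize $h$.
The following lemma makes up for this.
Similar inductions are used for linear control systems on Lie groups \cite{dasilva}.

\begin{lemma}\label{lem:neutral}
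Let $R$ be an open subsemigroup of a connected Lie group $L$, and let $h\in R$.
Suppose the Lie algebra has a chain of ideals $\mathfrak l=\mathfrak l_0\supset\dots\supset\mathfrak l_r=0$ such that $\Ad h$ preserves a norm on each $\mathfrak l_i/\mathfrak l_{i+1}$.
Then $L=\bigcup_{m\ge0}Rh^{-m}$.
\end{lemma}
\begin{proof}
Call the union $\Xi$.
We use induction on $r$, the case $r=0$ being trivial.
Let $N$ be the normal analytic subgroup with Lie algebra $\mathfrak l_{r-1}$.
Choose an $\Ad h$-invariant ball $\mathcal B\subset\mathfrak l_{r-1}$ about $0$ with $\exp(\mathcal B)h\subset R$.
If $gh^m\in R$ and $\eta\in\mathcal B$, then
\[ g\exp(\eta)h^{m+1}=gh^m\cdot\exp\bigl(\Ad(h^{-m})\eta\bigr)h\in R. \]
So $\Xi N=\Xi$, and since $\Xi$ is open, $\Xi\overline N=\Xi$.
The images of $R$ and $h$ in $L/\overline N$ satisfy the hypothesis with a shorter chain.
Hence $\Xi$ maps onto $L/\overline N$, and $\Xi=L$.
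\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{thm:main}
Let $S$ be a path-connected submonoid of a Lie group $G$.
There are a compact connected subgroup $K\subset G$ and an element $z\in S$ such that $Kz\subset S$, and this inclusion is a weak homotopy equivalence.
\end{theorem}
\begin{proof}
Replace $G$ by an analytic subgroup of least dimension containing $S$.
This may refine the topology of $S$, but by Theorem~\ref{thm:lie}(a) it does not change the continuous maps from discs and spheres to $S$.
By Theorem~\ref{thm:interior}, the interior $T$ of $S$ is now nonempty.
It is connected by Lemma~\ref{lem:telescope}.

\emph{Step 1: the choice of $h$.}
Take a chain of ideals $\g=\mathfrak i_0\supset\dots\supset\mathfrak i_r=0$ whose quotients $V_i=\mathfrak i_i/\mathfrak i_{i+1}$ are irreducible under $G$.
Let $\rho$ be the representation of $G$ on $V=\bigoplus V_i$.
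The Lie algebra $d\rho(\g)$ has a faithful completely reducible representation, so it is the direct sum of its center and a semisimple algebra $\mathfrak s$.
Conjugation by $\rho(G)$ fixes the center and defines an open surjective homomorphism $\pi:G\to\Int(\mathfrak s)$.
Apply Proposition~\ref{prop:semisimple} to $\pi(T)$ to obtain $\xi\in\mathfrak s$, and choose $h\in T$ with $\pi(h)=e^{\ad\xi}$.
From now on, $N^\pm$, $L$ and $P^\pm$ are the subgroups of $G$ attached to $h$.

We have $\rho(h)=\zeta e^{\xi}$, where $\zeta$ is central in $\rho(G)$.
By Schur's lemma, $\zeta$ acts on each $V_i$ as an element of a division algebra, so it is semisimple.
A hyperbolic element of $\mathfrak s$ is diagonalizable in every finite-dimensional representation.
Therefore $\rho(h)$ is semisimple.
Also, $\rho(h)$ commutes with $\rho(x)$ whenever $\pi(x)\in Z(\xi)$.

\emph{Step 2: $T\subset N^-LN^+$ and $h\in L$.}
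The differential of $\pi$ is surjective and equivariant, so $\pi$ maps $N^\pm$ onto the corresponding subgroups for $\pi(h)$.
By the choice of $\xi$, every element of $T$ lies in a double coset $P^-xP^+$ with $\pi(x)\in Z(\xi)$.
We claim that each such double coset is open.
By counting dimensions, it is enough to show that
\[ (\g^-\oplus\g^0)\cap\Ad(x)\g^+=0. \]
Suppose that $0\ne v\in\g^+$ and $\Ad(x)v\in\g^-\oplus\g^0$.
Let $i$ be the largest index with $v\in\mathfrak i_i$, and let $\bar v\ne0$ be the image of $v$ in $V_i$.
Then $\bar v$ lies in the part of $V_i$ where the eigenvalues of $\rho(h)$ have modulus greater than $1$, while $\rho(x)\bar v$ lies in the complementary part.
This is impossible, since $\rho(x)$ commutes with $\rho(h)$.

The connected set $T$ is thus covered by disjoint open double cosets, so it lies in one of them, namely $P^-hP^+=N^-hLN^+$.
Since $h^2\in T$, Lemma~\ref{lem:big-cell}(b) gives $h\in L$.

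\emph{Step 3: $\Omega(T,h)=N^-LN^+$.}
The inclusion $\subset$ follows from Step 2.
For the other inclusion, consider the ideals $\g^0\cap\mathfrak i_i$ of $\g^0$.
Their successive quotients embed in the spaces $V_i$, so $\Ad h$ acts on them semisimply, with eigenvalues of modulus $1$.
It therefore preserves a norm on each.
Lemma~\ref{lem:neutral}, with $R=T\cap L$, gives $L\subset\Omega(T,h)$.
Lemma~\ref{lem:big-cell}(c) then gives $N^-LN^+\subset\Omega(T,h)$.

\emph{Step 4: conclusion.}
By Lemma~\ref{lem:big-cell}(a) and Theorem~\ref{thm:lie}(b), the set $\Omega(T,h)$ deformation retracts onto a compact connected subgroup $K'$ of $L$.
Choose $m$ with $K'\subset T_m$.
By Lemma~\ref{lem:telescope}, this inclusion is a weak homotopy equivalence, and hence so are the inclusions $h^mK'h^m\subset T\subset S$.
Take $K=h^mK'h^{-m}$ and $z=h^{2m}$.
\end{proof}

Connected semialgebraic sets are path-connected and have the homotopy type of CW-complexes.
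So we obtain a statement about all monoids defined by polynomial inequalities.

\begin{corollary}
Every connected semialgebraic submonoid of $GL_n(\R)$ is homotopy equivalent to a compact connected Lie group.
\end{corollary}

\begin{remark}
The identity element cannot be dropped from Theorem~\ref{thm:main}.
Any subset of $\R^2$ lying between the half-planes $\{x_1\ge2\}$ and $\{x_1\ge1\}$ is a semigroup under addition.
Attaching two disjoint arcs to the smaller half-plane gives a path-connected semigroup whose fundamental group is free of rank two.
\end{remark}

\section{\texorpdfstring{$k$}{k}-Nonnegative Matrices}\label{sec:matrices}

Theorem~\ref{thm:main} applies to the identity component of $G_k(n)$.
It leaves three questions, which we take in order.
\begin{enumerate}
\item Which compact group occurs, and how many components are there?
\item What are $G_k(n)$ and $U_k(n)$ up to homeomorphism?
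\item How do they meet the Bruhat cells, and do minors divide them into CW-complexes?
\end{enumerate}
Throughout this section, $1\le k\le n-1$.

\subsection{The Invertible Case}

Let $e$ be the $n\times n$ matrix with ones directly above the diagonal and zeros elsewhere, and let $\tau=e+e^T$.
The semigroup $\exp(t\tau)$ is a familiar tool in total positivity \cite{lusztig}.
The matrix $\tau$ has distinct eigenvalues $\lambda_1>\dots>\lambda_n$, with $\lambda_1>0$.
Write $\tau=Q\diag(\lambda_1,\dots,\lambda_n)Q^T$ with $Q$ orthogonal.
For $j<n$, the derivation induced by $\tau$ on $\bigwedge^j\R^n$ has a nonnegative irreducible matrix.
It follows that $\exp(t\tau)$ is totally positive for $t>0$.
By the Perron--Frobenius theorem, we may also choose the signs of the columns of $Q$ so that $|Q_{I,[j]}|>0$ for all $j<n$ and all $I$ of size $j$.

\begin{theorem}\label{thm:invertible}
There is a homeomorphism
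\[ G_k(n)\cong O(n-k)\times\R^{N}\times[0,\infty),\qquad N=n^2-\binom{n-k}{2}-1. \]
The interior $G_k^\circ(n)$ consists of the invertible $k$-positive matrices and corresponds to $O(n-k)\times\R^N\times(0,\infty)$.
In particular, $G_k(n)$ has exactly two components, distinguished by the sign of the determinant.
\end{theorem}
\begin{proof}
Let $\Phi_t(X)=\exp(t\tau)X\exp(t\tau)$.
In terms of $Y=Q^TXQ$, this flow multiplies $y_{ij}$ by $e^{t(\lambda_i+\lambda_j)}$.
It therefore preserves the open set
\[ \Omega=\{X\in GL_n(\R):\ |Y_{[j],[j]}|>0\text{ for }1\le j\le k\}, \]
and $\Omega_1=\{X\in\Omega:y_{11}=1\}$ is a cross-section.
We check the hypotheses of Lemma~\ref{lem:flow} for $F=G_k(n)$.

A matrix $X\in G_k(n)$ has a positive minor of each order $j\le k$, because it is invertible.
By the Cauchy--Binet formula, $X\in\Omega$, and $\Phi_t(X)$ is $k$-positive for $t>0$.

Now let $X\in\Omega$, and write $\lambda_A=\sum_{a\in A}\lambda_a$.
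For $|I|=|J|=j\le k$, we have
\[ |\Phi_t(X)_{I,J}|=\sum_{A,B}e^{t(\lambda_A+\lambda_B)}\,|Q_{I,A}|\,|Y_{A,B}|\,|Q_{J,B}|. \]
As $t\to\infty$, the term $A=B=[j]$ dominates, and it is positive.
So the orbit of $X$ meets $G_k(n)$.

Since the first column of $Q$ is positive, the ratios $|y_{ij}|/y_{11}$ are bounded on $G_k(n)$.
For $X\in\Omega$, the invertible matrix $Y$ has a nonzero entry other than $y_{11}$, and the corresponding ratio tends to infinity along the orbit as $t\to-\infty$.
So the orbit also meets the complement of $G_k(n)$.

Lemma~\ref{lem:flow} now gives $G_k(n)\cong\Omega_1\times[0,\infty)$, together with the description of the interior.
Finally, $k$ steps of Gaussian elimination write $Y$ uniquely as
\[ Y=Y^-\bigl(\diag(d_1,\dots,d_k)\oplus E\bigr)Y^+, \]
where $d_i>0$, $E\in GL_{n-k}(\R)$, and $Y^-$ and $(Y^+)^T$ are lower unitriangular matrices which agree with the identity outside their first $k$ columns.
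All such factors occur, and $\Omega_1$ is given by $d_1=1$.
So $\Omega_1$ is the product of $GL_{n-k}(\R)$ with a Euclidean space, and the polar decomposition finishes the proof.
\end{proof}

For $k=n-1$, the $k$-positive matrices of negative determinant form an open ball, as shown in \cite{ckst}.
For every smaller $k$, they have the homotopy type of $SO(n-k)$ and are not simply connected.

\subsection{The Unitriangular Case}

For $s>0$, let $\delta_s$ be the automorphism of $U_0(n)$ which multiplies $x_{ij}$ by $s^{j-i}$.
Explicitly, $\delta_s(X)=D_s^{-1}XD_s$, where $D_s=\diag(1,s,\dots,s^{n-1})$.
It preserves the sign of every minor.
The \emph{link of the identity} in $U_k(n)$ is the set of $X\in U_k(n)$ with $\sum_i x_{i,i+1}=n-1$.
For totally nonnegative matrices, the link was shown to be a ball in \cite{hersh}, and the proof in \cite{gkl-ball} carries over to our setting.

\begin{theorem}\label{thm:unitriangular}
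The space $U_k(n)$ is homeomorphic to a closed half-space of dimension $\binom n2$.
The open half-space corresponds to $U_k^\circ(n)$, which is defined by the inequalities $|X_{I,J}|>0$ for $I\le J$ and $|I|\le k$.
For $k\ge2$, the link of the identity is a closed ball.
\end{theorem}
\begin{proof}
For $t>0$, we have $|\exp(te)_{I,J}|>0$ whenever $I\le J$, as one sees from the action of $e$ on exterior powers.
So for $X\in U_k(n)$, $I\le J$ and $|I|\le k$, the Cauchy--Binet formula gives
\begin{equation}\label{eq:push}
|(\exp(te)X)_{I,J}|\ge|\exp(te)_{I,J}|\,|X_{J,J}|>0.
\end{equation}
The flow $X\mapsto\exp(te)X$ on $U_0(n)$ has the cross-section $\{x_{12}=0\}$.
Every orbit leaves $U_k(n)$ as $t\to-\infty$.
Every orbit also enters it, because $\delta_{1/t}(\exp(te)X)=\exp(e)\delta_{1/t}(X)$ tends to the interior point $\exp(e)$ as $t\to\infty$.
The first two claims now follow from Lemma~\ref{lem:flow} and \eqref{eq:push}.

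If $k\ge2$, then $0\le x_{ij}\le x_{il}x_{lj}$ for $i<l<j$, so the link is compact.
Multiplying it on the left by $\exp(-e)$ gives a compact set $F$ in the affine space $\mathbb A=\{Y\in U_0(n):\sum_i y_{i,i+1}=0\}$, and the identity is an interior point of $F$.
If $Y=\exp(-e)X$, then $\exp(e)\delta_s(Y)=\exp((1-s)e)\delta_s(X)$.
By \eqref{eq:push}, $\delta_s$ maps $F$ into its interior for $s<1$.
Apply Lemma~\ref{lem:flow} to the flow $\delta_{e^{-t}}$ on $\mathbb A\setminus\{1\}$, with a round sphere about $1$ as cross-section.
It shows that $F\setminus\{1\}$ is the product of a sphere with $[0,\infty)$.
Its one-point compactification $F$ is a closed ball.
\end{proof}

\subsection{Bruhat Cells}

The flows above do not preserve the Bruhat cells we wish to study.
We use elimination by adjacent rows and columns instead, as in Whitney's reduction theorem \cite{whitney}.
We first need an inequality.

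\begin{lemma}\label{lem:fischer}
Let $X$ be a $k$-nonnegative matrix whose first row consists of ones, and let $c_1,\dots,c_n$ be its columns.
Let $|I|=q\le k$ and $j\le l\le n-q+1$.
Then the matrix
\[ (c_j,\ c_{l+1}-c_l,\ \dots,\ c_{l+q-1}-c_{l+q-2}) \]
has nonnegative minor in the rows $I$.
\end{lemma}
\begin{proof}
Let $J=[l,l+q-1]$.
Let $M$ be the matrix formed from row $1$ followed by the rows $I$, and column $j$ followed by the columns $J$, allowing repetitions.
Subtracting from each column of $M$ the one before it, and expanding along the first row, shows that the minor in question equals $|X_{I,J}|-|M|$.
If $|M|\le0$, we are done.
Otherwise $M$ is totally nonnegative, since its proper minors have order at most $k$, and Theorem~\ref{thm:minors}(c) applies.
\end{proof}

\begin{theorem}\label{thm:bruhat}
There are homeomorphisms
\[ G_k^\circ(n)\cong\R^{n^2-(n-k)^2}\times GL_{n-k}(\R),\qquad U_k^\circ(n)\cong\R^{\binom n2-\binom{n-k}2}\times U_0(n-k) \]
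with the following property.
If $E$ is the second coordinate of $X$, then $r_{i+k,j+k}(X)=k+r_{ij}(E)$ for all $i,j$, and in the first case the same holds for the transposes.

Consequently, the nonempty intersections of $G_k^\circ(n)$ with double Bruhat cells correspond exactly to the products of the Euclidean factor with the double Bruhat cells of $GL_{n-k}(\R)$.
In the same way, the nonempty sets $U_k^\circ(n)\cap B_v^-$ correspond to the sets $U_0(n-k)\cap B_w^-$.
\end{theorem}
\begin{proof}
The second paragraph follows from the first, because $r_{ij}(X)=\min(i,j)$ whenever $\min(i,j)\le k$.
Let $\mathcal M_k(n)$ stand for either $G_k^\circ(n)$ or $U_k^\circ(n)$.
By induction, it suffices to identify $\mathcal M_k(n)$ with the product of a Euclidean space and $\mathcal M_{k-1}(n-1)$, shifting the ranks by one.

Let $\Sigma$ be the upper triangular matrix with ones on and above the diagonal, which is totally nonnegative.
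For a matrix $E$ with rows and columns indexed by $[2,n]$, define
\begin{align*}
X(E)&=\Sigma^T(1\oplus E)\Sigma, & s*E&=sE &&\text{in the invertible case,}\\
X(E)&=(1\oplus E)\Sigma, & s*E&=\delta_s(E) &&\text{in the unitriangular case.}
\end{align*}
The first formula parametrizes the invertible matrices whose first row and column consist of ones.
The second parametrizes the unitriangular matrices whose first row consists of ones.
Taking differences of adjacent columns shows that $r_{i+1,j+1}(X(E))=1+r_{ij}(E)$, and in the invertible case the same holds for the transposes.

Every element of $\mathcal M_k(n)$ is brought to the form $X(E)$ by positive diagonal scaling: of rows and columns in the first case, and by conjugation in the second.
Such scalings preserve ranks and signs of minors.
Hence $\mathcal M_k(n)\cong\R_{>0}^p\times\mathcal E$, where $p=2n-1$ or $p=n-1$ respectively, and
\[ \mathcal E=\{E: X(E)\in\mathcal M_k(n)\}=\text{the interior of }\{E: X(E)\text{ is $k$-nonnegative}\}. \]
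We will prove two claims.
\begin{enumerate}[label=(\roman*)]
\item $\mathcal E\subset\mathcal M_{k-1}(n-1)$.
\item For each $E\in\mathcal M_{k-1}(n-1)$, the set $\{s>0:s*E\in\mathcal E\}$ is a nonempty interval.
\end{enumerate}
Given these, the map $(s,E)\mapsto(s,s^{-1}*E)$ identifies $\R_{>0}\times\mathcal E$ with an open subset of $\R_{>0}\times\mathcal M_{k-1}(n-1)$ whose fibers over $\mathcal M_{k-1}(n-1)$ are nonempty intervals.
Such a set is homeomorphic to $\R\times\mathcal M_{k-1}(n-1)$ over the base: choose a smooth section by a partition of unity, and flow from it along a complete positive multiple of $\partial/\partial s$.
Since $E\mapsto s*E$ preserves ranks, this gives the theorem.

\emph{The invertible case.}
The first column of $X(E)$ consists of ones.
So the minor in Lemma~\ref{lem:fischer}, with $j=1$ and $I=[i,i+q-1]$, equals $|E_{[i+1,i+q-1],[l+1,l+q-1]}|$.
Thus the solid minors of $E$ of order at most $k-1$ are nonnegative on the open set $\mathcal E$.
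A minor is a nonconstant harmonic function of the entries and has no local minimum, so these minors are positive on $\mathcal E$.
Now (i) follows from Theorem~\ref{thm:minors}(a).

Let $E$ be $(k-1)$-positive and let $|I|=|J|=q\le k$.
By the Cauchy--Binet formula, $|X(sE)_{I,J}|=s^{q-1}(b+cs)$, where $c$ does not depend on $s$ and
\[ b=\sum_{A\ni1,\ B\ni1}|\Sigma_{A,I}|\,|E_{A\setminus1,B\setminus1}|\,|\Sigma_{B,J}|. \]
Every term is nonnegative.
The term in which $A$ and $B$ are obtained from $I$ and $J$ by replacing the least element by $1$ is positive.
So each such minor is positive exactly on an interval $(0,s_0)$ with $0<s_0\le\infty$, which gives (ii).

\emph{The unitriangular case.}
Here $|E_{I,[l+1,l+q-1]}|=|X(E)_{\{1\}\cup I,[l,l+q-1]}|$.
By Theorem~\ref{thm:minors}(b), the open set $\mathcal E$ lies in $U_{k-1}(n-1)$, and hence in its interior.
This proves (i).

For (ii), we work with $Y_s=D_sX(s*E)=(1\oplus E)D_s\Sigma$.
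If $s<1$, then $Y_s$ is obtained from $X(E)$ by performing the following operation for each $j=1,\dots,n-1$ in turn:
\[ c_l\longmapsto(1-s)c_j+sc_l\quad\text{for all }l>j. \]
This operation preserves invertibility and the first row.
It multiplies each difference $c_{l+1}-c_l$ by $1$ or $s$, and it replaces each column by a convex combination of itself and earlier columns.
By Lemma~\ref{lem:fischer} and Theorem~\ref{thm:minors}(b), it preserves $k$-nonnegativity.
Passing to interiors, we get $s*\mathcal E\subset\mathcal E$ for $s<1$, so the set in (ii) is an interval.

To see that it is nonempty, let $E\in U^\circ_{k-1}(n-1)$ and let $I\le J=[l,l+q-1]$, with $q\le k$.
Up to a power of $s$, the minor $|(Y_s)_{I,J}|$ equals
\[ \sum_{j\le l}s^{j}\,\bigl|(1\oplus E)_{I,\{j\}\cup(J\setminus l)}\bigr|. \]
Let $i=\min I$, so that $i\le l$.
The terms with $j<i$ vanish, and the coefficient of $s^i$ is $|E_{I\setminus i,J\setminus l}|$, which is positive by Theorem~\ref{thm:unitriangular}.
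So for small $s$, all these column-solid minors are positive.
This is an open condition which implies $k$-nonnegativity, and therefore $s*E\in\mathcal E$.
\end{proof}

The sets $U_0(m)\cap B_w^-$ have been studied for their own sake.
For the longest permutation $w_0$, their components were counted by Shapiro, Shapiro and Vainshtein \cite{ssv}; the counts are recalled in Section 2 of \cite{alves-saldanha}.
Alves and Saldanha \cite[Theorem 1]{alves-saldanha} proved that all components are contractible when $m\le5$, and that $U_0(m)\cap B_{w_0}^-$ has a component of even Euler characteristic when $m\ge6$.

\begin{corollary}\label{cor:components}
The set $U_k(n)\cap B_{w_0}^-$ has $1,2,6,20,52$ components when $n-k=1,2,3,4,5$ respectively, and $3\cdot2^{n-k-1}$ components when $n-k\ge6$.
All of them are contractible if and only if $n-k\le5$.
\end{corollary}
\begin{proof}
The set is open in $U_k(n)$.
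By Theorem~\ref{thm:unitriangular}, it is a manifold with boundary, so it is homotopy equivalent to its interior $U_k^\circ(n)\cap B_{w_0}^-$.
Now apply Theorem~\ref{thm:bruhat} and the results just quoted.
\end{proof}

The value $2$ accounts for the splitting of the top cell of $U_{n-2}(n)$ found in \cite{ckst}.

\subsection{Closures of Strata}

There are two natural ways to partition $U_k(n)$ by minors, in analogy with the coarse and fine cells of \cite{ckst}.
Two matrices lie in the same \emph{coarse stratum} if their minors of order at most $k$ have the same signs, and in the same \emph{fine stratum} if all their minors do.
Here zero counts as a sign.

\begin{proposition}\label{prop:not-cw}
Let $3\le k\le n-3$.
In either partition of $U_k(n)$, the closure of some stratum meets a different stratum of at least the same dimension.
Hence neither partition is a CW-complex.
\end{proposition}
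\begin{proof}
By taking direct sums with an identity matrix, we may assume $n=k+3$.
Let $X(a,t)$ be the unitriangular matrix with $x_{i,i+1}=a_i$, with $x_{i,i+2}=t_ia_ia_{i+1}$, and with zeros further from the diagonal.
As for any tridiagonal band, each of its minors is either identically zero or a product of entries and of minors
\[ |X_{[i,i+q-1],[i+1,i+q]}|=a_i\cdots a_{i+q-1}\,C_i(q), \]
where $C_i(0)=C_i(1)=1$ and $C_i(q)=C_i(q-1)-t_{i+q-2}C_i(q-2)$.

Put $\theta=\pi/(k+1)$, and let $t^*$ have all coordinates equal to $1/(4\cos^2\theta)$.
At $t^*$, we have $C_i(q)=\sin((q+1)\theta)/((2\cos\theta)^q\sin\theta)$, which is positive for $q<k$ and zero for $q=k$.
So the matrices $X(a,t^*)$ with all $a_i>0$ are $k$-nonnegative and lie in a single stratum $\mathcal C$.
Every matrix of $\mathcal C$ has the form $X(a,t)$, with $C_i(k)=0$ and $C_i(k-2)>0$ for $i=1,2,3$.
These equations determine $t$ from $t_1,\dots,t_{k-2}$.
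Hence $\dim\mathcal C\le(k+2)+(k-2)=2k$.

Now let $a_3\to0$, keeping the other $a_i$ and $t=t^*$ fixed.
The limit lies outside $\mathcal C$, and it is block diagonal with blocks of sizes $3$ and $k$.
Only the quantities $C_i(q)$ with $q<k$ occur inside these blocks, and they are positive.
So the $3+(2k-3)$ nonzero off-diagonal entries of the limit can be perturbed freely without changing the sign of any minor.
Its stratum therefore has dimension at least $2k$.
\end{proof}

Thus the global topology of $k$-nonnegative matrices is as simple as that of an orthogonal group, although their strata do not fit together as they do in total positivity.
We do not know whether the closure of each coarse stratum meets the link of the identity in a ball.
It would also be interesting to know which closed path-connected monoids are, like the identity component of $G_k(n)$, homeomorphic to the product of a compact group with a half-space.

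\begin{thebibliography}{99}

\bibitem{alves-saldanha}
E.~Alves and N.~C. Saldanha, \emph{On the homotopy type of intersections of two real Bruhat cells}, arXiv:2012.11651.

\bibitem{bjj}
T.~Banakh, E.~Jab\l o\'nska, and W.~Jab\l o\'nski, \emph{The continuity of additive and convex functions which are upper bounded on non-flat continua in $\R^n$}, Topological Methods in Nonlinear Analysis \textbf{54} (2019).

\bibitem{bredon}
G.~E. Bredon, \emph{Sheaf theory}, second ed., Springer, 1997.

\bibitem{ckst}
S.~Chepuri, N.~Kulkarni, J.~Suk, and E.~Tang, \emph{Factorizations of $k$-nonnegative matrices}, arXiv:1710.10867.

\bibitem{dasilva}
A.~Da~Silva, \emph{Controllability of linear systems on solvable Lie groups}, SIAM Journal on Control and Optimization \textbf{54} (2016), 372--390.

\bibitem{fallat-johnson}
S.~M. Fallat and C.~R. Johnson, \emph{Totally nonnegative matrices}, Princeton University Press, 2011.

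\bibitem{fomin-zel}
S.~Fomin and A.~Zelevinsky, \emph{Double Bruhat cells and total positivity}, Journal of the American Mathematical Society \textbf{12} (1999), 335--380.

\bibitem{gkl-ball}
P.~Galashin, S.~N. Karp, and T.~Lam, \emph{The totally nonnegative Grassmannian is a ball}, Advances in Mathematics \textbf{397} (2022), 108123.

\bibitem{gkl-regular}
\bysame, \emph{Regularity theorem for totally nonnegative flag varieties}, arXiv:1904.00527.

\bibitem{guichard-wienhard}
O.~Guichard and A.~Wienhard, \emph{Generalizing Lusztig's total positivity II: geometric properties}, arXiv:2606.10761.

\bibitem{he-xie}
X.~He and K.~Xie, \emph{Regularity of totally nonnegative wonderful compactification}, arXiv:2610.16332.

\bibitem{hersh}
P.~Hersh, \emph{Regular cell complexes in total positivity}, Inventiones Mathematicae \textbf{197} (2014), 57--114.

\bibitem{hilgert-neeb}
J.~Hilgert and K.-H. Neeb, \emph{Structure and geometry of Lie groups}, Springer, 2012.

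\bibitem{knapp}
A.~W. Knapp, \emph{Lie groups beyond an introduction}, second ed., Birkh\"auser, 2002.

\bibitem{lusztig}
G.~Lusztig, \emph{Total positivity in reductive groups}, Lie theory and geometry, Progress in Mathematics, vol.~123, Birkh\"auser, 1994, pp.~531--568.

\bibitem{neeb}
K.-H. Neeb, \emph{On the fundamental group of a Lie semigroup}, Glasgow Mathematical Journal \textbf{34} (1992), 379--394.

\bibitem{sanmartin-santana}
L.~A.~B. San~Martin and A.~J. Santana, \emph{The homotopy type of Lie semigroups in semi-simple Lie groups}, Monatshefte f\"ur Mathematik \textbf{136} (2002), 151--173.

\bibitem{sanmartin-tonelli}
L.~A.~B. San~Martin and P.~A. Tonelli, \emph{Semigroup actions on homogeneous spaces}, Semigroup Forum \textbf{50} (1995), 59--88.

\bibitem{ssv}
B.~Shapiro, M.~Shapiro, and A.~Vainshtein, \emph{Skew-symmetric vanishing lattices and intersections of Schubert cells}, International Mathematics Research Notices (1998), no.~11, 563--588.

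\bibitem{whitney}
A.~M. Whitney, \emph{A reduction theorem for totally positive matrices}, Journal d'Analyse Math\'ematique \textbf{2} (1952), 88--92.

\bibitem{yamabe}
H.~Yamabe, \emph{On an arcwise connected subgroup of a Lie group}, Osaka Mathematical Journal \textbf{2} (1950), 13--14.

\end{thebibliography}
\end{document}
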